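\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{mathtools}
\usepackage[margin=1.25in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\lr}{lr}

\title{Shortest upper bounds and separable elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaetz and Gao recently showed that, in every Coxeter group, the set $[e,x]_L\cap[e,y]_R$ has a greatest element in Bruhat order. We deduce this from one elementary observation: a shortest Bruhat upper bound of a subset of $[e,y]_R$ again lies in $[e,y]_R$.

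We also give a short proof of their surjection theorem and a uniform proof of their classification of splittings by separable elements. The latter needs no case analysis by type and no computation, and it extends the classification from Weyl groups to all finite Coxeter groups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper gives short proofs of the results of Gaetz and Gao \cite{GG3} on weak order, Bruhat order, and \emph{separable elements}. These elements generalize separable permutations. They were introduced in \cite{GG1}, and were linked in \cite{GG2} to the \emph{generalized quotients}
\[
W/U\coloneqq\{a\in W\mid \ell(ab)=\ell(a)+\ell(b)\text{ for every }b\in U\}
\]
of Bj\"orner and Wachs \cite{BW}. The pair $(W/U,U)$ is a \emph{splitting} of $W$ when multiplication $W/U\times U\to W$ is bijective. The central result of \cite{GG3} is the existence of the \emph{left-right meet}.

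\begin{thm}[Thm.~1.1 of \cite{GG3}]\label{thm:meet}
For all elements $x,y$ of a Coxeter group, the set $[e,x]_L\cap[e,y]_R$ has a greatest element $\lr(x,y)$ in Bruhat order.
\end{thm}

\noindent The original proof has three steps. It shows that complementation in a weak interval reverses Bruhat order. It then constructs the maximum of the intersection of a weak interval with a Bruhat interval, which for finite groups goes back to \cite[Cor.~4.17]{HST}. Finally, it alternates two such constructions until they stabilize. We replace all three steps by one short induction, Lemma~\ref{lem:bound}. As observed in \cite{GG3}, the theorem settles a conjecture of Hart and Rowley \cite{HR}.

\begin{cor}[Cor.~1.2 of \cite{GG3}]\label{cor:HR}
If $w\neq e$, then the involutions in $[e,w]_R$ have a greatest element in Bruhat order. In particular, exactly one of them has maximal length.
\end{cor}

The second theorem is derived in \cite{GG3} from Theorem~\ref{thm:meet} and two lemmas on overlapping factorizations. We obtain it directly from a single minimal choice.

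\begin{thm}[Thm.~1.3 of \cite{GG3}]\label{thm:surj}
If $u$ is an element of a Coxeter group $W$ and $U=[e,u]_R$, then every element of $W$ is a product $ab$ with $a\in W/U$ and $b\in U$.
\end{thm}

The third theorem says when these factorizations are unique.

\begin{thm}[Thm.~1.4 of \cite{GG3}, for Weyl groups]\label{thm:split}
Let $W$ be a finite Coxeter group, $u\in W$, and $U=[e,u]_R$. Then $(W/U,U)$ is a splitting exactly when $u$ is separable.
\end{thm}

\noindent The hard direction is that a splitting forces separability. In \cite{GG3} it is assembled from \cite{GG2} in type $A$, from \cite{LY} in types $B$ and $C$, from a computer check in types $F_4$ and $G_2$, and from an analysis of the leaves of the Dynkin diagram in types $D$ and $E$. We give one argument for all types, including the noncrystallographic ones. It attaches a path in the Coxeter diagram to each simple reflection and applies Lemma~\ref{lem:bound} to the set of these paths.

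\begin{cor}[Cor.~1.5 of \cite{GG3}, for Weyl groups]\label{cor:sep}
In a finite Coxeter group, the separable elements are the elements $u$ with $\lr(w_0u^{-1},u)=e$.
\end{cor}

Our proofs assume only textbook facts, but several ideas in them come from earlier work. Lemma~\ref{lem:mono} is known, and for finite groups it appears in the work of Hivert, Schilling, and Thi\'ery \cite[\S4]{HST}. The first step in the proof of Lemma~\ref{lem:bound} is a form of a lemma of Defant \cite[\S2]{Defant} on Bruhat upper bounds. From \cite{GG3} we take the use of Demazure operators for these questions, the red and blue coloring of the roots, and the strategy of finding a nontrivial element of $(W/U)\cap U$. Corollary~\ref{cor:criterion} extends Theorem~5.1 of that paper to infinite groups, and Lemma~\ref{lem:path} is a uniform counterpart of its Claim~5.4 for types $D$ and $E$.

\subsection*{Outline}
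Section~\ref{sec:prelim} fixes notation and lists the standard facts we use. Theorem~\ref{thm:meet} is proved in Section~\ref{sec:meet}, Theorem~\ref{thm:surj} in Section~\ref{sec:surj}, and Theorem~\ref{thm:split} in Section~\ref{sec:split}. Root systems are needed only in the last of these.

\section{Preliminaries}\label{sec:prelim}

\subsection{The three orders}
Our references for Coxeter groups are \cite{BB,Hum}. Let $(W,S)$ be a Coxeter system with identity $e$ and length function $\ell$. A product $ab$ is \emph{reduced} if $\ell(ab)=\ell(a)+\ell(b)$. In that case $a$ is a \emph{prefix} and $b$ is a \emph{suffix} of $ab$, and we write $a\leq_R ab$ and $b\leq_L ab$. These are the right and left \emph{weak orders}. Thus $[e,y]_R$ is the set of prefixes of $y$, and $[e,x]_L$ is the set of suffixes of $x$.

In \emph{Bruhat order}, $v\leq_B w$ means that some (equivalently, every) reduced word for $w$ contains a reduced word for $v$ as a subword. The map $w\mapsto w^{-1}$ preserves $\leq_B$ and exchanges $\leq_L$ with $\leq_R$. The term \emph{upper bound} always refers to Bruhat order.

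A generator $s\in S$ is a \emph{left descent} of $v$ if $\ell(sv)<\ell(v)$. The \emph{Demazure operators} $\delta_s$ and $\pi_s$ send $v$ to the shorter and to the longer of the two elements $v,sv$, respectively.

\begin{lem}\label{lem:mono}
The maps $\delta_s$ and $\pi_s$ preserve both $\leq_B$ and $\leq_R$.
\end{lem}
\begin{proof}
For $\leq_B$, this restates the lifting property \cite[Prop.~2.2.7]{BB}. For $\leq_R$, consider a cover $v<_R vr$ with $r\in S$. If $s$ is a left descent of both elements or of neither, then each map either fixes both or multiplies both by $s$, and we get a cover again. Otherwise $s$ is a left descent of $vr$ but not of $v$. The exchange condition then gives $vr=sv$, so the two elements have the same image.
\end{proof}

\subsection{Roots and separable elements}\label{sub:roots}
In this subsection $W$ is finite, with longest element $w_0$. Its Coxeter diagram, which has vertex set $S$, is then a forest \cite[\S2.7]{Hum}. We use the geometric representation, with simple roots $\alpha_s$, roots $\Phi$ of unit length, and positive roots $\Phi^+$. The reflection in a root $\gamma$ is $t_\gamma$. For distinct $r,s\in S$, with $rs$ of order $m_{rs}$, we have
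\[
r\alpha_s=\alpha_s+c_{rs}\alpha_r,\qquad c_{rs}=-2\langle\alpha_r,\alpha_s\rangle=2\cos(\pi/m_{rs}).
\]
So $c_{rs}\geq1$ if $r$ and $s$ are adjacent in the diagram, and $c_{rs}=0$ otherwise. A root \emph{involves} $s$ if its coefficient at $\alpha_s$ is nonzero. For $K\subseteq S$, we write $W(K)$ for the subgroup generated by $K$ and $\Phi(K)$ for its root system.

The \emph{inversion sets} of $w$ are $I_R(w)=\{\beta\in\Phi^+\mid w\beta\notin\Phi^+\}$ and $I_L(w)=I_R(w^{-1})$. They have the following standard properties.
\begin{enumerate}
\item[(I1)] We have $I_L(s)=\{\alpha_s\}$. If $ab$ is reduced, then $I_L(ab)=I_L(a)\sqcup aI_L(b)$ and $I_R(ab)=I_R(b)\sqcup b^{-1}I_R(a)$.
\item[(I2)] The product $ab$ is reduced if and only if $I_R(a)\cap I_L(b)=\emptyset$. Also, $b\leq_R y$ if and only if $I_L(b)\subseteq I_L(y)$.
\item[(I3)] If $\gamma\in I_L(w)$, then $\ell(t_\gamma w)<\ell(w)$.
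\item[(I4)] We have $w\in W(K)$ if and only if $I_L(w)\subseteq\Phi(K)$.
\item[(I5)] The inversion sets are precisely the sets $\{\beta\in\Phi^+\mid\lambda(\beta)<0\}$, where $\lambda$ is a linear functional vanishing on no root.
\end{enumerate}
For $u\in W$, let $u_K\in W(K)$ be the element with $I_R(u_K)=I_R(u)\cap\Phi(K)$. Call $s$ a \emph{pivot} of $u$ if $I_R(u)$ contains either all or none of the positive roots involving $s$.

\begin{defin}[\cite{GG1}]\label{def:sep}
An element $u\in W$ is \emph{separable} in each of the following cases, and in no others.
\begin{enumerate}
\item[(S1)] $|S|\leq1$.
\item[(S2)] The diagram is disconnected, and $u_K$ is separable for each component $K$.
\item[(S3)] The diagram is connected, and $u_{S\setminus\{s\}}$ is separable for some pivot $s$ of $u$.
\end{enumerate}
\end{defin}

Rescaling the roots does not affect this definition, so for Weyl groups it agrees with the one in \cite{GG1,GG3}. Separability in arbitrary finite Coxeter groups is also studied in \cite{AG,GO}.

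\section{Shortest upper bounds in weak order intervals}\label{sec:meet}

In this section and the next, $W$ is an arbitrary Coxeter group.

\begin{lem}\label{lem:bound}
Let $A\subseteq[e,y]_R$, and let $z$ have minimal length among the upper bounds of $A$ in $W$. Then $z\leq_R y$.
\end{lem}
\begin{proof}
We induct on $\ell(z)$, the case $z=e$ being trivial. Let $s$ be a left descent of $z$. By Lemma~\ref{lem:mono}, $sz=\delta_s(z)$ is an upper bound of $\delta_s(A)$. It is a shortest one: if $g$ is any upper bound of $\delta_s(A)$, then $v\leq_B\pi_s\delta_s(v)\leq_B\pi_s(g)$ for all $v\in A$, so $\ell(g)+1\geq\ell(z)$.

If $s$ were not a left descent of $y$, it would not be a left descent of any prefix of $y$. Then $\delta_s(A)=A$ would have the upper bound $sz$, contrary to the choice of $z$. So $s$ is a left descent of $y$, and Lemma~\ref{lem:mono} gives $\delta_s(A)\subseteq[e,sy]_R$. By induction $sz\leq_R sy$, and applying $\pi_s$ gives $z\leq_R y$.
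\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:meet}]
The set $A=[e,x]_L\cap[e,y]_R$ has the upper bound $y$, so it has a shortest upper bound $z$. Lemma~\ref{lem:bound} gives $z\leq_R y$. Applied to $A^{-1}\subseteq[e,x^{-1}]_R$, it gives $z\leq_L x$. Hence $z\in A$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:HR}]
We argue as in \cite{GG3}. The set $[e,w^{-1}]_L\cap[e,w]_R$ is closed under inversion, so its greatest element is its own inverse. The set contains every involution in $[e,w]_R$. Among these is a simple reflection, so the greatest element is not $e$.
\end{proof}

\section{Existence and uniqueness of factorizations}\label{sec:surj}

\begin{lem}\label{lem:strip}
Suppose that $ab$ is reduced and $w\leq_R ab$. Then there is a reduced factorization $w=a'z$ with $a'\leq_B a$ and $z\leq_R b$.
\end{lem}
\begin{proof}
Let $a=s_1\cdots s_k$ be a reduced word, and apply $\delta_{s_1},\ldots,\delta_{s_k}$ in this order. They carry $ab$ to $b$, so by Lemma~\ref{lem:mono} they carry $w$ to some $z\leq_R b$. Let $a'$ be the product of the letters at which the image of $w$ gets shorter.
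\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surj}]
Fix $w\in W$, and call a word $s_1\cdots s_k$ \emph{good} if
\[
w\leq_R\pi_{s_1}\cdots\pi_{s_k}(u).
\]
If $w=a'z$ is reduced and $z\leq_R u$, then every reduced word for $a'$ is good, by Lemma~\ref{lem:mono}. Taking $z=e$ shows that good words exist.

Choose a shortest good word $s_1\cdots s_k$, and let $a$ be its product. By minimality, each of the operators above increases length, so $\ell(a)=k$, the product $au$ is reduced, and $w\leq_R au$. In particular $a\in W/U$. Lemma~\ref{lem:strip} gives a reduced factorization $w=a'z$ with $a'\leq_B a$ and $z\in U$. The reduced words for $a'$ are good, so $\ell(a')\geq k$. Therefore $a'=a$ and $w=az$.
\end{proof}

\begin{cor}\label{cor:criterion}
For $U=[e,u]_R$, the pair $(W/U,U)$ is a splitting if and only if $(W/U)\cap U=\{e\}$.
\end{cor}
\begin{proof}
An element $z\neq e$ of the intersection has the two factorizations $ez$ and $ze$. Conversely, suppose that the intersection is trivial and that $a_1b_1=a_2b_2$, with $a_i\in W/U$, $b_i\in U$, and $\ell(a_1)\geq\ell(a_2)$. Since $a_1\leq_R a_2b_2$, Lemma~\ref{lem:strip} gives a reduced factorization $a_1=a'z$ with $a'\leq_B a_2$ and $z\in U$. As a suffix of $a_1$, the element $z$ also lies in $W/U$, so $z=e$. Thus $a_1\leq_B a_2$, and comparing lengths gives $a_1=a_2$. So multiplication is injective, and it is surjective by Theorem~\ref{thm:surj}.
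\end{proof}

\section{Splittings of finite Coxeter groups}\label{sec:split}

From now on $W$ is finite. A \emph{coloring} is a linear functional $\lambda$ that vanishes on no root. A positive root $\beta$ is \emph{red} if $\lambda(\beta)>0$ and \emph{blue} if $\lambda(\beta)<0$, and a generator $s$ takes the color of $\alpha_s$. A \emph{pivot} of $\lambda$ is a generator $s$ such that all positive roots involving $s$ have the same color. Put
\[
X=\{a\in W\mid I_R(a)\text{ is entirely red}\},\qquad
Y=\{b\in W\mid I_L(b)\text{ is entirely blue}\}.
\]
By (I5), the blue roots form the set $I_L(y)$ for some $y\in W$. By (I2), $Y=[e,y]_R$ and $X=W/Y$. Replacing $\lambda$ by $-\lambda$ replaces $(X,Y)$ by $(Y^{-1},X^{-1})$. Restricting $\lambda$ to $\Phi(K)$ replaces $X$ and $Y$ by their intersections with $W(K)$.

The substance of Theorem~\ref{thm:split} is the following statement.

\begin{thm}\label{thm:pivot}
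If $S\neq\emptyset$ and $\lambda$ has no pivot, then $X\cap Y\neq\{e\}$.
\end{thm}

\subsection{Paths in the Coxeter diagram}
A \emph{path} is a nonempty product of distinct generators in which consecutive letters are adjacent in the diagram. No braid or commutation move applies to such a word, so a path has only one reduced word.

We will twice use the following consequence of (I1). If a reduced word for an element of $Y$ contains $s$, and $b_0$ is the part of the word before the first $s$, then
\begin{equation}\label{eq:first}
b_0\in W(S\setminus\{s\})\quad\text{and}\quad\lambda(b_0\alpha_s)<0.
\end{equation}

\begin{lem}\label{lem:path}
Let $s\in S$ and $K=S\setminus\{s\}$. Suppose that $w$ is a shortest element of $W(K)$ with $\lambda(w\alpha_s)<0$.
\begin{enumerate}
\item[(a)] We have $ws\in Y$.
\item[(b)] If $ws\notin X$, then $ws$ is a path whose proper suffixes all lie in $X$.
\end{enumerate}
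\end{lem}
\begin{proof}
(a) We have $I_L(ws)=I_L(w)\sqcup\{w\alpha_s\}$, and $w\alpha_s$ is blue. Let $\gamma\in I_L(w)$. Then $t_\gamma w\in W(K)$ is shorter than $w$, so the root
\[
t_\gamma w\alpha_s=w\alpha_s-2\langle\alpha_s,w^{-1}\gamma\rangle\gamma
\]
is red. Since $w^{-1}\gamma$ is a negative root of $\Phi(K)$, the inner product is nonnegative. Hence $\gamma$ is blue.

(b) We induct on $\ell(w)$, over all finite Coxeter groups and all colorings. The case $w=e$ is trivial, so let $w\neq e$. Then $\alpha_s$ is red. Color $\Phi(K)$ by $\lambda'=\lambda\circ s$, and let $X',Y'\subseteq W(K)$ be the resulting sets. By (I1),
\begin{equation}\label{eq:shift}
gs\in X\iff g\in X'\qquad\text{for all }g\in W(K).
\end{equation}
Thus $w\notin X'$. By Theorem~\ref{thm:surj} for $W(K)$, the element $w$ has a suffix $b\neq e$ in $Y'$. Fix a reduced word for $b$, let $r$ be its last letter, and let $b_0$ be the part before the first $r$. The letter $r$ is adjacent to $s$, since otherwise the shorter element $wr$ would also send $\alpha_s$ to $w\alpha_s$.

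By \eqref{eq:first}, $b_0\in W(K\setminus\{r\})$ and $\lambda'(b_0\alpha_r)<0$. Let $v$ be a shortest element with these two properties. By minimality, all letters of $v$ lie in the component of $K$ containing $r$. The diagram is a forest, so $r$ is the only neighbor of $s$ in that component. Hence $v$ commutes with $s$ and fixes $\alpha_s$. Writing $c=c_{rs}\geq1$, we obtain
\[
\lambda(vr\alpha_s)=\lambda(\alpha_s)+c\,\lambda(v\alpha_r),\qquad
\lambda'(v\alpha_r)=\lambda(v\alpha_r)+c\,\lambda(\alpha_s),
\]
and so
\[
\lambda(vr\alpha_s)=c\,\lambda'(v\alpha_r)-(c^2-1)\lambda(\alpha_s)<0.
\]
The minimality of $w$ now gives
\[
\ell(w)\leq\ell(v)+1\leq\ell(b_0)+1\leq\ell(b)\leq\ell(w).
\]
Equality holds throughout, so $w=b=b_0r$ and $\ell(b_0)=\ell(v)$. The induction hypothesis therefore applies to $b_0$, with $W(K)$, $\lambda'$, $r$ in place of $W$, $\lambda$, $s$. Since $b_0r\notin X'$, it shows that $w$ is a path ending in $r$ whose proper suffixes lie in $X'$. Then $ws$ is a path, and its proper suffixes lie in $X$ by \eqref{eq:shift}.
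\end{proof}

\subsection{A shortest upper bound of the paths}

\begin{proof}[Proof of Theorem~\ref{thm:pivot}]
Suppose that $X\cap Y=\{e\}$. Let $s$ be red. Since $s$ is not a pivot, some blue root involves $s$, so $s$ occurs in the reduced words for $y$ by (I4). By \eqref{eq:first}, an element $w$ as in Lemma~\ref{lem:path} exists. Then $m_s\coloneqq ws$ lies in $Y$, and hence not in $X$. So $m_s$ is a path ending in $s$ whose proper suffixes lie in $X$.

For blue $s$, apply the same argument to $-\lambda$ and invert. This gives a path $m_s\in X$ beginning with $s$ whose proper prefixes lie in $Y$.

Let $E=\{m_s\mid s\in S\}$. Since $Y$ is closed under prefixes and $X$ under suffixes, every path in $E$ ends in a red letter and has all its proper prefixes in $Y$. Let $z$ be a shortest upper bound of $E$, which exists because $w_0$ is an upper bound. Clearly $z\neq e$.

\begin{claim}\label{claim:fork}
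For each $m\in E$ there is an element $f(m)\in Y$ with $m\leq_B f(m)\leq_B z$.
\end{claim}
\begin{proof}
Let $d$ be the last letter of $m$. It is red, so $m_d\in Y$ is another path ending in $d$. Write $m=pq$ and $m_d=p'q$, where $q\neq e$ is the longest common suffix (see Figure~\ref{fig:fork}). If $p=e$, we may take $f(m)=m_d$. Otherwise write $p=p_0r$ with $r$ its last letter. Because the diagram is a forest, $p$ and $m_d$ share no letter, and the only edge between them joins $r$ to the first letter of $q$. Set
\[
f(m)=pp'q=p\,m_d.
\]
This word has distinct letters, so it is reduced, and $m\leq_B f(m)$.

A reduced word for $z$ contains both $pq$ and $p'q$ as subwords. Of the two copies of $q$, keep one that starts furthest to the right. Both $p$ and $p'$ occur to its left, and the letters of $p$ commute with those of $p'$. Hence $f(m)\leq_B z$.

Finally, $I_L(f(m))=I_L(p)\sqcup pI_L(m_d)$. The roots in $I_L(p)$, which include $p_0\alpha_r$, are blue because $p$ is a proper prefix of $m$. A root $\gamma\in I_L(m_d)$ is blue, is fixed by $p_0$, and does not involve $r$. So $r\gamma=\gamma+c\,\alpha_r$ with $c\geq0$, and $p\gamma=\gamma+c\,p_0\alpha_r$ is blue. Thus $f(m)\in Y$.
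\end{proof}

By the claim, $z$ is an upper bound of $f(E)$, and every upper bound of $f(E)$ is an upper bound of $E$. So $z$ is a shortest upper bound of $f(E)\subseteq[e,y]_R$, and Lemma~\ref{lem:bound} gives $z\in Y$. The same argument for $-\lambda$, with $E^{-1}$ and $z^{-1}$ in place of $E$ and $z$, gives $z\in X$. This contradicts $X\cap Y=\{e\}$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\draw (0,0.6)--(2,0.6)--(3,0)--(5,0);
\draw (1,-0.6)--(2,-0.6)--(3,0);
\foreach \P in {(0,0.6),(1,0.6),(2,0.6),(1,-0.6),(2,-0.6),(3,0),(4,0),(5,0)}
  {\fill \P circle (2.2pt);}
\node[left] at (-0.2,0.6) {$p$};
\node[left] at (0.8,-0.6) {$p'$};
\node[above] at (2,0.7) {$r$};
\node[right] at (5.1,0) {$d$};
\node[below] at (4,-0.1) {$q$};
\end{tikzpicture}
\caption{The paths $m=pq$ and $m_d=p'q$ of Claim~\ref{claim:fork}.}
\label{fig:fork}
\end{figure}

\begin{example}
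In $S_5$, take $\alpha_{s_i}$ proportional to $\mathbf e_i-\mathbf e_{i+1}$, and let $\lambda$ have the values $2,5,3,1,4$ on $\mathbf e_1,\ldots,\mathbf e_5$. Then $s_2,s_3$ are red and $s_1,s_4$ are blue. The four paths are
\[
m_{s_1}=s_1s_2s_3,\qquad m_{s_2}=s_1s_2,\qquad m_{s_3}=s_4s_3,\qquad m_{s_4}=s_4s_3s_2.
\]
Their shortest upper bound is $z=s_1s_4s_2s_3s_2$. Its left inversions are the five blue roots, and its right inversions are the five red roots.
\end{example}

\subsection{From pivots to separability}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Choose a coloring whose set of blue roots is $I_R(u)$. Then $Y=[e,u^{-1}]_R$, and $\lambda$ and $u$ have the same pivots. We first show, by induction on $|S|$, that $u$ is separable if and only if $X\cap Y=\{e\}$.

If $|S|\leq1$, both statements hold. If the diagram is disconnected, then $X\cap Y$ is the product of the corresponding sets for the components, and we use (S2). Otherwise each statement implies that a pivot exists, the first by (S3) and the second by Theorem~\ref{thm:pivot}. Let $s$ be any pivot and let $K=S\setminus\{s\}$. By (I4), one of $X,Y$ is contained in $W(K)$, so $X\cap Y$ is unchanged when we restrict the coloring to $\Phi(K)$. By induction, it is trivial if and only if $u_K$ is separable. In view of (S3), this completes the induction.

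By Corollary~\ref{cor:criterion}, $u$ is therefore separable if and only if $(W/Y,Y)$ is a splitting. It remains to pass from $Y=[e,u^{-1}]_R$ to $U=[e,u]_R$. The map $b\mapsto u^{-1}b$ is a bijection $U\to Y$. The map $a\mapsto w_0au$ is a bijection $W/U\to W/Y$, because
\[
\ell(w_0au\cdot u^{-1})-\ell(w_0au)=\ell(au)-\ell(a).
\]
Since $(w_0au)(u^{-1}b)=w_0ab$, one pair is a splitting if and only if the other is.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sep}]
Let $U=[e,u]_R$. We have $I_R(w_0u^{-1})=\Phi^+\setminus I_L(u)$, so $W/U=[e,w_0u^{-1}]_L$ by (I2). Thus $\lr(w_0u^{-1},u)$ is the greatest element of $(W/U)\cap U$. Now apply Corollary~\ref{cor:criterion} and Theorem~\ref{thm:split}.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:split} also shows that $u$ is separable if and only if $u^{-1}$ is. For Weyl groups this is part of \cite[Cor.~2]{GG2}, where it is deduced from pattern avoidance. For $H_3$ and $H_4$ it is checked by computer in \cite{GO}.
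\end{remark}

\begin{thebibliography}{99}

\bibitem{AG}
B.~Adenbaum and D.~Grinberg, \textit{The $q$-Poincar\'e sum and separability in a Coxeter group}, arXiv:2611.07365 (2026).

\bibitem{BB}
A.~Bj\"orner and F.~Brenti, \textit{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{BW}
A.~Bj\"orner and M.~L.~Wachs, \textit{Generalized quotients in Coxeter groups}, Trans. Amer. Math. Soc. \textbf{308} (1988), 1--37.

\bibitem{Defant}
C.~Defant, \textit{Weak order on the MacNeille completion of Bruhat order}, arXiv:2605.08033 (2026).

\bibitem{GG1}
C.~Gaetz and Y.~Gao, \textit{Separable elements in Weyl groups}, Adv. in Appl. Math. \textbf{113} (2020), 101974.

\bibitem{GG2}
C.~Gaetz and Y.~Gao, \textit{Separable elements and splittings of Weyl groups}, Adv. Math. \textbf{374} (2020), 107389.

\bibitem{GG3}
C.~Gaetz and Y.~Gao, \textit{Separable elements and Bruhat orders}, arXiv:2610.22857 (2026).

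\bibitem{GO}
H.~Gimenez and S.~Oh, \textit{Coxeter cubes on the graph associahedron and separable elements}, arXiv:2611.14178 (2026).

\bibitem{HR}
S.~B.~Hart and P.~J.~Rowley, \textit{A note on involution prefixes in Coxeter groups}, arXiv:2502.00777 (2025).

\bibitem{HST}
F.~Hivert, A.~Schilling, and N.~M.~Thi\'ery, \textit{The biHecke monoid of a finite Coxeter group and its representations}, Algebra Number Theory \textbf{7} (2013), 595--671.

\bibitem{Hum}
J.~E.~Humphreys, \textit{Reflection groups and Coxeter groups}, Cambridge Studies in Advanced Mathematics 29, Cambridge University Press, 1990.

\bibitem{LY}
M.~Liu and H.~Yu, \textit{Separable elements and splittings in Weyl groups of type $B$}, as cited in \cite{GG3}.

\end{thebibliography}

\end{document}
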